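\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ow}{\overline{w}}
\newcommand{\uw}{\underline{w}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\uxi}{\underline{\xi}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
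\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Nonuniqueness for nonlinear elliptic-parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that viscosity solutions of $\partial_t b(u)=F(D^2u,Du,u)$ need not be unique, which answers a question of Kim and Po\v{z}\'ar in the negative. The example works in every dimension $n\ge2$, with a convex, rotation invariant, uniformly elliptic operator and with Lipschitz initial data whose interface can be prescribed. We also sharpen the comparison principle. For $b(u)=u_+$ and homogeneous $F$, the data have to be strictly separated only on the zero level, and this requirement cannot be dropped at even one point. As a consequence, for these equations uniqueness is generic.
\end{abstract}

\section{Introduction}

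Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain and let $Q=\Omega\times(0,T]$. We allow $T=\infty$, in which case $Q=\Omega\times(0,\infty)$. This paper concerns the problem
\begin{equation}\label{RP}
\begin{cases}
\partial_t b(u)-F(D^2u,Du,u)=0&\text{in }Q,\\
u=-1&\text{on }\partial\Omega\times[0,T],\\
u(\cdot,0)=u_0&\text{on }\Omega.
\end{cases}
\end{equation}
The operator $F$ is uniformly elliptic (see Section~\ref{sec:F}), and the function $b$ satisfies:
\begin{enumerate}
\item $b$ is Lipschitz and vanishes on $(-\infty,0]$;
\item $b\in C^1([0,\infty))$ and $b'\ge c_0>0$ on $[0,\infty)$.
\end{enumerate}
The equation is thus parabolic where $u>0$ and elliptic where $u<0$. The model case is $b(s)=s_+$.

Kim and Po\v{z}\'ar \cite{KP} developed a viscosity theory for \eqref{RP}. Their main theorem is a comparison principle for a subsolution and a supersolution that are \emph{strictly} separated on the whole parabolic boundary. It yields a minimal and a maximal solution, and they left open whether the two coincide. Our aim is to settle this question and to find out where the strict separation is really needed.

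The counterexample uses operators of the form
\begin{equation}\label{trace}
F(M,p,z)=f(\tr M),\qquad f(0)=0,\qquad 0<\lambda\le f'\le\Lambda\ \text{ a.e.}
\end{equation}
Two examples, with $0<a<1$, are:
\begin{itemize}
\item $f_a(s):=\max(s,as)$. Then $F=\max(\Delta u,a\Delta u)$ is the Bellman operator of Barenblatt's equation of elasto-plastic filtration \cite{KPV,PQR}.
\item $f(s)=as+(1-a)\log\frac{1+e^s}{2}$, for which $F$ is convex and real analytic.
\end{itemize}

\subsubsection*{Literature review}

For operators in divergence form, weak solutions were constructed by Alt and Luckhaus \cite{AL}, and their uniqueness follows from the $L^1$ contraction proved by Otto \cite{O} and Carrillo \cite{C}. In the linear case $b(u)$ is continuous \cite{DG}. In one dimension, viscosity solutions were studied by Mannucci and V\'azquez \cite{MV}, and Kriventsov and Soria-Carro \cite{KS} recently obtained the optimal $C^{1/2}$ regularity of the interface for bounded data.

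For nonlinear operators in nondivergence form no $L^1$ contraction is available. Uniqueness of viscosity solutions is proved in \cite[Section 5]{KP} for $F=\tr M$. It is also proved there for $b(s)=s_+$ and homogeneous $F(M)$ when the initial data are star-shaped or the solution is initially decreasing. We know of no later progress on the general question. Removing the strict separation is a recurring problem in the viscosity theory of free boundaries; see for instance the discussion in \cite{KPS}.

The closest nonuniqueness result we know concerns the one-phase flame propagation problem. There Petrosyan and Yip \cite{PY} justified an example of V\'azquez, in which the supports of two humps touch. Our example also resembles the nonuniqueness of mean curvature flow out of a cone \cite{ACI}. In our case, however, the initial interface is regular, and the cone appears only in the size of $u_0$ in the positive phase.

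\subsubsection*{Summary of the main results}

We use the class $\cP$ of initial data from \cite[Section 4]{KP}. A function $u_0\in C(\cl\Omega)$ belongs to $\cP$ if
\begin{itemize}
\item $u_0=-1$ on $\partial\Omega$, and $F(D^2u_0,Du_0,u_0)=0$ in $\{u_0<0\}$;
\item the interface $\Gamma(u_0):=\{u_0=0\}=\partial\{u_0>0\}=\Omega\cap\partial\{u_0<0\}$ is a $C^{1,1}$ hypersurface.
\end{itemize}
The main result is that both uniqueness and the non-strict comparison principle fail in this class.

\begin{thm}[Nonuniqueness, Section~\ref{sec:non}]\label{main1}
For each $n\ge2$ there is $a_0\in(0,1)$ with the following property. Let $T=\infty$, let $\Omega$ and $b$ be as above, and let $F$ be given by \eqref{trace}. Assume that the limits $f_\pm=\lim_{s\to\pm\infty}f(s)/s$ exist and that $f_-\le a_0f_+$.

Take any $\hat u_0\in\cP$, $x_0\in\Gamma(\hat u_0)$ and $\e>0$. Then there is $u_0\in\cP$ with the same interface, equal to $\hat u_0$ outside $B_\e(x_0)\cap\{\hat u_0>0\}$, with $|u_0-\hat u_0|\le\e$, and Lipschitz if $\hat u_0$ is, such that the following holds.
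\begin{enumerate}
\item Problem \eqref{RP} has two viscosity solutions $\uu$ and $\ou$ with initial data $u_0$, and there are $c,\ell,\tau>0$ for which
\[
\uu^*(x_0+\ell\sqrt t\,\nu,t)\le-c\sqrt t,\qquad \ou_*(x_0+\ell\sqrt t\,\nu,t)\ge c\sqrt t\qquad(0<t<\tau).
\]
Here $\nu$ is the unit normal at $x_0$ that points into $\{u_0>0\}$.
\item There are a viscosity subsolution $u$ and a viscosity supersolution $v$ such that $u(x_0,0)=v(x_0,0)=0$ and $u<v$ at every other point of $\partial_PQ$, but $u>0>v$ on a nonempty open subset of $Q$.
\end{enumerate}
\end{thm}

So the two solutions lie in different phases on an open set, and the nonuniqueness is not a matter of how values are assigned at jumps in time. In particular, the minimal and the maximal solution of \cite{KP} differ.

The next theorem shows that the initial contact in (b) has to occur at a level where $b$ is nonlinear. Let $\Sigma$ be the closed set of those $z\in\R$ that have no neighborhood on which $b$ is affine. Then $0\in\Sigma\subset[0,\infty)$, and $\Sigma=\{0\}$ for $b(s)=s_+$.

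\begin{thm}[Comparison, Section~\ref{sec:comp}]\label{main2}
Let $F$ be as in Section~\ref{sec:F}, and let $u$ be a viscosity subsolution and $v$ a viscosity supersolution. Assume that $u\le v$ on $\partial_PQ$, with strict inequality at those points of $\partial_PQ$ where $u\in\Sigma$.
\begin{enumerate}
\item If $u<v$ on the lateral boundary, then $u<v$ in $Q$.
\item If $b(s)=s_+$ and $F$ is positively homogeneous of degree one, then $u\le v$ in $Q$.
\end{enumerate}
\end{thm}

Part (a) contains the comparison theorem of \cite{KP}, which is used in the proof. By Theorem~\ref{main1}(b), the hypothesis on the zero level cannot be dropped at a single point, in either part.

We say that \emph{uniqueness holds} for $u_0$ if $u^*=v_*$ a.e.\ in $Q$ for all viscosity solutions $u,v$ with initial data $u_0$.

\begin{thm}[Generic uniqueness, Section~\ref{sec:gen}]\label{main3}
Let $b(s)=s_+$ and let $F$ be positively homogeneous of degree one. Let $(u_0^s)_{s\in I}$, $I\subset\R$, be a family in $\cP$ that is nondecreasing in $s$ and has pairwise disjoint interfaces. Then uniqueness holds for $u_0^s$ for all but countably many $s$.
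\end{thm}

For Barenblatt's operator with $a\le a_0$, it follows that uniqueness and nonuniqueness both occur densely (Corollary~\ref{co:dense}).

\begin{remark}
The data in Theorem~\ref{main1} are Lipschitz near $x_0$, but they are not $C^1$ up to the interface. We do not decide whether uniqueness can be lost, at a later time, for data that are smooth up to the interface, or whether it can fail when $f_-/f_+$ is close to $1$. Neither do we remove the lateral hypothesis in Theorem~\ref{main2}(a) for inhomogeneous $F$.
\end{remark}

\subsection{Assumptions on the operator $F$}\label{sec:F}

Let $\cM^\pm$ be the Pucci operators with ellipticity constants $0<\lambda\le\Lambda$. We assume that $F(0,0,0)=0$ and that, for some $\delta_0,\delta_1\ge0$,
\begin{equation}\label{struct}
F(M,p,z)-F(M',p',z')\le\cM^+(M-M')+\delta_1|p-p'|+\delta_0(z'-z)_+
\end{equation}
for all symmetric matrices $M,M'$, all $p,p'\in\R^n$ and all $z,z'\in\R$. This is equivalent to the assumptions in \cite[Section 1.1]{KP}. The operators \eqref{trace} satisfy it.

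\subsection{Notation}

Balls $B_r(x)$ and $B_r=B_r(0)$ are taken in $\R^n$, and $D$, $D^2$, $\Delta$ act on $x$ only. The parabolic boundary $\partial_PQ$ is the union of $\cl\Omega\times\{0\}$ and the lateral boundary $\partial\Omega\times[0,T]$. We write $u^*$ and $u_*$ for the upper and lower semicontinuous envelopes on $\cl Q$, and $b'(0)$ for the right derivative. A function of $x$ is also viewed as a function of $(x,t)$. We fix $R$ with $\Omega\subset B_R$ and put $q(x)=2-|x|^2/R^2$, so that $1\le q\le2$ and $\Delta q<0$ in $\Omega$.

\section{Viscosity solutions}

We first recall the definitions of \cite[Section 2]{KP}. A \emph{parabolic neighborhood} is a nonempty set $E=U\cap\{t\le\tau\}$ with $U$ open, and $\partial_PE=\cl E\setminus E$.

\begin{definition}[Classical barriers]
A function $\vp\in C(\cl U)$ is a \emph{strict classical supersolution} on $E$ if:
\begin{itemize}
\item on the closure of $\{\pm\vp>0\}$ it is the restriction of a $C^{2,1}$ function $\vp^\pm$;
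\item each of its zeros lies on the boundary of both $\{\vp>0\}$ and $\{\vp<0\}$;
\item $b(\vp)_t>F(D^2\vp,D\vp,\vp)$ on $\{\vp\ne0\}$, and $0<|D\vp^+|<|D\vp^-|$ on $\{\vp=0\}$.
\end{itemize}
For a \emph{strict classical subsolution} the last condition is replaced by $b(\vp)_t<F(D^2\vp,D\vp,\vp)$ and $|D\vp^+|>|D\vp^-|>0$.
\end{definition}

\begin{definition}[Viscosity solutions]\label{def:visc}
A function $u\in USC(\cl Q)$ is a \emph{viscosity subsolution} if $u\le-1$ on the lateral boundary and if, for every strict classical supersolution $\vp$ on a parabolic neighborhood $E\subset Q$, the inequality $u<\vp$ on $\partial_PE$ implies $u<\vp$ in $E$. Viscosity supersolutions are defined symmetrically. A locally bounded function $u$ is a \emph{viscosity solution} with initial data $u_0$ if $u^*$ is a subsolution, $u_*$ is a supersolution, and $u^*(\cdot,0)\le u_0\le u_*(\cdot,0)$.
\end{definition}

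The following is the only result of \cite{KP} that we use. It is needed for Theorems~\ref{main2} and~\ref{main3}, but not for Theorem~\ref{main1}.

\begin{theorem}[{\cite[Theorem 3.1]{KP}}]\label{KP}
If $u$ is a viscosity subsolution, $v$ is a viscosity supersolution and $u<v$ on $\partial_PQ$, then $u<v$ in $Q$.
\end{theorem}

\section{Comparison principle}\label{sec:comp}

This section proves Theorem~\ref{main2}. For a short time $u$ and $v$ can meet only at levels where $b$ is affine, and there the standard theory applies. The strong maximum principle then produces the strict separation that Theorem~\ref{KP} requires.

\begin{lemma}\label{le:diff}
Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution. Let $I\not\ni0$ be an open interval on which $b'$ is equal to a constant $\beta$. If $\phi$ is smooth, $u-v-\phi$ has a local maximum at an interior point $P$ of $Q$, and $u(P),v(P)\in I$, then
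\[
\beta\phi_t\le\cM^+(D^2\phi)+\delta_1|D\phi|+\delta_0(v-u)_+\qquad\text{at }P.
\]
\end{lemma}

\begin{proof}
If a smooth function $\psi$ touches $u$ from above at a point $(x_1,t_1)$ where $u\neq0$, then $b'(u)\psi_t\le F(D^2\psi,D\psi,u)$ at that point. Otherwise $\psi+|x-x_1|^4+(t-t_1)^2$ would be a strict classical supersolution without zeros in a small cylinder, and it would violate Definition~\ref{def:visc}. The symmetric statement holds for $v$.

We may assume that the maximum at $P$ is strict. Double all $n+1$ variables and apply \cite[Theorem 3.2]{CIL}. This gives points $P_k,P_k'\to P$ with $u(P_k)\to u(P)$ and $v(P_k')\to v(P)$, together with a limiting superjet of $u$ at $P_k$ and a limiting subjet of $v$ at $P_k'$. Their first order parts differ by $(D\phi,\phi_t)(P_k)$, and their spatial Hessians satisfy $M_k-M_k'\le D^2\phi(P_k)$. For large $k$ the coefficient of the time derivative is $\beta$ in both viscosity inequalities. Subtract them, use \eqref{struct}, and let $k\to\infty$.
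\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
It is enough to consider $T<\infty$.

\medskip\noindent\textbf{Step 1.} By semicontinuity, the set
\[
Z=\{P\in\cl Q:\ v(P)\le z\le u(P)\text{ for some }z\in\Sigma\}
\]
is compact. By hypothesis it does not meet $\partial_PQ$. Hence it does not meet $\{t\le t_1\}$ for some $t_1\in(0,T)$. So whenever $u(P)\ge v(P)$ at a point with $t\le t_1$, both values lie in an interval $I$ as in Lemma~\ref{le:diff}.

\medskip\noindent\textbf{Step 2.} We claim that $u\le v$ for $t<t_1$. Put $h=e^{KR}-e^{Kx_1}>0$ with $K>\delta_1/\lambda$, so that $\cM^+(D^2h)+\delta_1|Dh|<0$. If the claim is false, then for small $\eta>0$ the function $u-v-\eta h-\eta/(t_1-t)$ has a positive maximum in $\Omega\times(0,t_1)$. Lemma~\ref{le:diff} gives $0\le\cM^+(D^2h)+\delta_1|Dh|$ at the maximum point, a contradiction.

\medskip\noindent\textbf{Step 3.} Fix $t_2\in(0,t_1)$. The set $A=\{x\in\cl\Omega:u(x,t_2)=v(x,t_2)\}$ is closed, and we show that $A\cap\Omega$ is open. Let $x\in A\cap\Omega$, let $z$ be the common value, and take $\e>0$ with $(z-2\e,z+2\e)\subset I$. Near $(x,t_2)$ we have $u<z+\e$ and $v>z-\e$, so $u,v\in I$ wherever $u-v>-\e$. By Lemma~\ref{le:diff}, the function $\max(u-v,-\e)$ satisfies the hypotheses of Proposition~\ref{pr:smp}. Therefore $x$ is an interior point of $A$. Since $\Omega$ is connected, either $A\cap\Omega=\emptyset$ or $A=\cl\Omega$.

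\medskip\noindent\textbf{Step 4.} In case (a), $A$ does not meet $\partial\Omega$, so it is empty. Theorem~\ref{KP} on $\Omega\times(t_2,T]$ gives $u<v$ there, and we let $t_2\to0$.

In case (b), $u<v$ on the compact set $\{u(\cdot,t_2)\ge0\}\subset\Omega$. This is clear if $A\cap\Omega=\emptyset$. If $A=\cl\Omega$, then $u(\cdot,t_2)$ is continuous, has no zeros by Step 1, and is negative on $\partial\Omega$, so that set is empty. It follows that $(1+\e)u<v$ at $t=t_2$ for small $\e>0$. The same inequality holds on the lateral boundary, where $u\le-1\le v$. By homogeneity, $(1+\e)u$ is a subsolution. Theorem~\ref{KP} gives $(1+\e)u<v$ for $t\ge t_2$, and we let $\e\to0$.
\end{proof}

\section{Existence of viscosity solutions}\label{sec:ex}

In this section and the next, $F$ is given by \eqref{trace} and $T=\infty$. Note that $f(s)$ has the sign of $s$, so the elliptic equation is Laplace's equation.

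Extremal solutions were constructed by Perron's method \cite{I} in \cite[Section 4]{KP}. We need to compare them with barriers that touch the initial data, so we carry out the construction in a form that makes this immediate.

\subsection{Pointwise solutions}

Let $\cB(z)=\{0\}$ for $z<0$, let $\cB(z)=\{b'(z)\}$ for $z>0$, and let $\cB(0)=\{0,b'(0)\}$. The graph of $\cB$ is closed.

\begin{definition}
An upper semicontinuous function $u$ is a \emph{pointwise subsolution} in an open set if, whenever $\phi\in C^{2,1}$ and $u-\phi$ has a local maximum at $P$,
\[
\beta\phi_t(P)\le f(\Delta\phi(P))\qquad\text{for some }\beta\in\cB(u(P)).
\]
Pointwise supersolutions are defined symmetrically. A function $\vp\in C^{2,1}$ is a \emph{smooth strict subsolution} if $\beta\vp_t<f(\Delta\vp)$ for every $\beta\in\cB(\vp)$. It is a \emph{smooth strict supersolution} if the opposite strict inequality holds.
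\end{definition}

We use two elementary facts, and their counterparts for supersolutions.
\begin{itemize}
\item[(F1)] The upper envelope of the supremum of a family of pointwise subsolutions is a pointwise subsolution, provided it is finite. The proof of \cite[Lemma 4.2]{CIL} applies, since the graph of $\cB$ is closed.
\item[(F2)] The inequality in the definition also holds if the local maximum at $P=(x_0,t_0)$ is only relative to $\{t\le t_0\}$. To see this, make the maximum strict, add $k(t-t_0)_+^2$ to $\phi$, and let $k\to\infty$. The added term has a nonnegative time derivative, and $\beta\ge0$.
\end{itemize}
A pointwise supersolution can drop instantly from the positive phase to the negative one. We exclude this by the condition
\begin{equation}\label{J}
\liminf_{(y,s)\to(x,t),\ s<t}v(y,s)>0\quad\Longrightarrow\quad v(x,t)>0.\tag{J}
\end{equation}

\begin{lemma}\label{le:barrier}
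Let $u\in USC(\cl Q)$ be a pointwise subsolution in $Q$, and let $E\subset Q$ be a parabolic neighborhood. Let $\vp\in C(\cl E)$ be a strict classical supersolution or a smooth strict supersolution on $E$. If $u<\vp$ on $\partial_PE$, then $u<\vp$ in $E$. The symmetric statement holds for pointwise supersolutions that satisfy \eqref{J}.
\end{lemma}

\begin{proof}
Suppose not. Let $t_0$ be the first time in the compact set $\{u\ge\vp\}\subset E$, and let $P$ be a point where $u-\vp$ attains its maximum $c\ge0$ at time $t_0$. Then $P$ is a maximum point relative to $\{t\le t_0\}$, so (F2) applies.

First let $\vp$ be a classical barrier with $\vp(P)=0$. Near $P$ the functions $\vp^+$ and $\vp^-$ vanish on the same hypersurface and have the same sign. Since $|D\vp^+|<|D\vp^-|$, for every $K>0$ we have
\[
\vp=\min(\vp^+,\vp^-)\le\phi_K:=\tfrac12(\vp^++\vp^-)-K(\vp^+-\vp^-)^2\quad\text{near }P,
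\]
with equality at $P$. Now $\partial_t\phi_K(P)$ does not depend on $K$, while $\Delta\phi_K(P)\to-\infty$ as $K\to\infty$. This contradicts the subsolution inequality.

In all other cases $\vp$ is a smooth strict supersolution near $P$, and $c=0$ gives an immediate contradiction. If $c>0$, then $\vp+K(t-t_0)$ is also a test function at $P$, for every $K>0$. Taking $K$ large forces $\beta=0$. Hence $u(P)\le0$ and $\Delta\vp(P)\ge0$. But $\vp(P)<u(P)\le0$ implies $\Delta\vp(P)<0$.

For a supersolution $v$ only the last step changes. We obtain $v(P)\le0$ and $\Delta\vp(P)\le0$. Since $v>\vp$ for $t<t_0$, condition \eqref{J} gives $\vp(P)\le0$. Hence $\Delta\vp(P)>0$, a contradiction.
\end{proof}

\subsection{Perron's method}

Fix $u_0\in\cP$. Let $\cS^-$ be the set of pointwise subsolutions $u\in USC(\cl Q)$ with $u\le u_0$ on $\partial_PQ$. Let $\cS^+$ be the set of pointwise supersolutions $v\in LSC(\cl Q)$ that satisfy \eqref{J} and $v\ge u_0$ on $\partial_PQ$. By Lemma~\ref{le:barrier}, the members of $\cS^-$ are viscosity subsolutions and the members of $\cS^+$ are viscosity supersolutions.

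\begin{proposition}\label{pr:perron}
The functions $\ou=(\sup\cS^-)^*$ and $\uu=(\inf\cS^+)_*$ are viscosity solutions of \eqref{RP} with initial data $u_0$.
\end{proposition}

\begin{proof}
1. \emph{Boundary values.} Take $C_0>\max(0,\max u_0)$. Let $S$ be harmonic in a thin strip along $\partial\Omega$, equal to $-1$ on $\partial\Omega$, and equal to $C_0$ in the rest of $\Omega$. Then $-1\le u_0\le S$ and $S$ is superharmonic, so $-1\in\cS^-$ and $S\in\cS^+$. Apply Lemma~\ref{le:barrier} with $-1-\e q$, with $C_0+\e q$, and then with $S+\e q$ in the strip. This shows that the members of $\cS^+$ are at least $-1$ and the members of $\cS^-$ are at most $S$. Thus $\ou$ and $\uu$ lie between $-1$ and $S$.

Let $z^\pm$ be the barriers of Lemma~\ref{le:initial}. Continue $z^-$ for $t>\tau$ by its minimum value and $z^+$ by its maximum value. By (F2), $z^\pm\in\cS^\pm$. For $t\le\tau$, Lemma~\ref{le:barrier} shows that the members of $\cS^-$ lie below $z^+$ and the members of $\cS^+$ lie above $z^-$. Hence $|\ou-u_0|\le\e$ and $|\uu-u_0|\le\e$ for $t<\tau$. So both functions are continuous and equal to $u_0$ at every point of $\partial_PQ$. By (F1), $\ou\in\cS^-$ and $\uu$ is a pointwise supersolution.

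\medskip
2. \emph{Maximality.} Let $E$ be a cylinder with $\cl E\subset Q$, and let $w$ be a smooth strict subsolution near $E$, continuous on $\cl E$, with $w<\ou_*$ on $\partial_PE$. The function equal to $\max(w,\ou)$ on $\cl E$ and to $\ou$ elsewhere belongs to $\cS^-$; on the top of $E$ we use (F2). Therefore $w\le\ou$ in $E$.

\medskip
3. \emph{Condition \eqref{J}.} Let $v$ be $\ou_*$ or $\uu$, and suppose that $v>\eta>0$ on $\cl{B_r(x_0)}\times[t_0-r,t_0)\subset Q$. Let $z=\eta$ in $B_{r/2}(x_0)$, let $z=-2$ on $\partial B_r(x_0)$, and let $z$ be harmonic in between. Take $z^-$ and $\tau$ from Lemma~\ref{le:smooth} with $\e=\eta/2$, and start $z^-$ at time $t_0-\min(r,\tau/2)$.

On the parabolic boundary of its cylinder, $z^-$ lies strictly below $v$. If $v=\ou_*$ we use step 2. If $v=\uu$ we apply Lemma~\ref{le:barrier} to each member of $\cS^+$. In both cases $v\ge z^-$ near $(x_0,t_0)$, so $v(x_0,t_0)>0$. In particular $\uu\in\cS^+$, and the counterpart of step 2 holds for $\uu$.

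\medskip
4. Suppose that $\ou_*$ is not a pointwise supersolution. Then some $\phi$ touches it strictly from below at a point $P$, with $\beta\phi_t(P)<f(\Delta\phi(P))$ for all $\beta\in\cB(\phi(P))$. Take a small cylinder centered at $P$. For small $\e>0$, the function $\phi+\e$ is a smooth strict subsolution in it and lies below $\ou_*$ on its boundary. Step 2 gives $\ou_*(P)\ge\phi(P)+\e$, a contradiction. Thus $\ou_*\in\cS^+$, and symmetrically $\uu^*\in\cS^-$.
\end{proof}

\section{Failure of uniqueness}\label{sec:non}

\subsubsection*{Heuristic arguments}

The following picture is not used in the proof. Let $b(s)=s_+$ and $f=f_a$ with $a$ small, and write $u=aU$ in the positive phase. The diffusivity is $1$ where $u$ increases and $a$ where it decreases. A receding interface is therefore preceded by a thin boundary layer. Integrating the equation across this layer gives the normal velocity $|Du^-|/U$, where $U$ is evaluated just outside the layer. So $U$ acts as a resistance, and ahead of the interface this resistance grows by diffusion.

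Suppose that $U$ is initially large outside a cone with vertex on the interface, and almost zero inside it. There are two consistent outcomes. If the interface is slow, diffusion fills the cone ahead of it, and this keeps it slow. If the interface is fast, a finger of the negative phase runs down the cone before it is filled, and meets almost no resistance. The situation is scale invariant, so the initial data do not select between the two. We construct a subsolution for the first outcome and a supersolution for the second.

\subsection{The initial data}

Let $\hat u_0$ and $x_0$ be as in Theorem~\ref{main1}, and let $d$ be the signed distance to $\Gamma(\hat u_0)$, positive in $\{\hat u_0>0\}$. The function $\hat u_0$ is harmonic in the $C^{1,1}$ set $\{d<0\}$, so it is $C^1$ up to the interface from that side. By Hopf's lemma, $\hat u_0/d$ has a positive limit as $x\to x_0$ in $\{d<0\}$.

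Apply a rigid motion, dilate $x$ and $t$, and multiply the equation by a constant. These operations preserve $a:=f_-/f_+$, and they allow us to assume that
\[
x_0=0,\quad\nu=e_1,\quad\lim_{x\to0,\ d<0}\hat u_0/d=1,\quad b'(0)=1,\quad f_+=1,\quad f_-=a.
\]

Put $\theta=(4n+1)^{-1/2}$, so that $2\theta<n^{-1/2}$. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\theta]$ and $\chi=0$ on $[3\theta/2,\infty)$. For constants $H\ge1\ge\e_1>0$ chosen below, we require that near the origin
\begin{equation}\label{data}
u_0=a\,d\,\big(H\chi+\e_1(1-\chi)\big)\quad\text{where }d>0,\qquad\chi=\chi(x_1/|x|).
\end{equation}
The right-hand side is positive and Lipschitz, because $d\le|x|$. We join it to $\hat u_0$ by a smooth cutoff supported in a small ball about $0$, and we leave $\hat u_0$ unchanged in $\{d\le0\}$. The resulting $u_0\in\cP$ has the properties listed before part (a) of Theorem~\ref{main1}.

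\begin{proposition}\label{pr:main}
There are $H,\e_1,a_0$, depending only on $n$, such that for $a\le a_0$ the following holds. There exist $r,\tau,c>0$ and $\uw,\ow\in C(\cl{B_r}\times[0,2\tau])$ such that:
\begin{enumerate}
\item $\uw$ is a pointwise subsolution and $\ow$ is a pointwise supersolution in $B_r\times(0,2\tau)$;
\item $\uw(\cdot,0)<u_0<\ow(\cdot,0)$ on $\cl{B_r}\setminus\{0\}$, and $\uw(0,0)=\ow(0,0)=0$;
\item $\uw(\sqrt t\,e_1,t)\ge c\sqrt t$ and $\ow(\sqrt t\,e_1,t)\le-c\sqrt t$ for $0<t\le\tau$.
\end{enumerate}
\end{proposition}

The proof occupies Sections \ref{sec:layers}--\ref{sec:fast}. The constants $\sigma,H,\rho,k,\e_0,\e_1,a_0$ are chosen there in this order, and they depend only on $n$. The numbers $r$ and $\tau$ are chosen last, and are decreased whenever necessary.

We have $|d-x_1|\le K_0|x|^2$ near $0$ for some $K_0$. With $K=2K_0+1$, define the harmonic polynomials
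\[
\oxi=x_1+K(|x|^2-nx_1^2),\qquad\uxi=x_1-K(|x|^2-nx_1^2).
\]
For small $r$, the following holds in $\cl{B_r}\setminus\{0\}$, where $\xi$ stands for either polynomial:
\begin{gather}
\oxi>d-\tfrac13|d|,\qquad\uxi<d+\tfrac13|d|,\qquad|\xi|\le2|x|,\qquad\tfrac12\le|D\xi|^2\le2,\label{xi}\\
2d\le u_0\le d/2\ \text{ if }d\le0,\qquad0<u_0\le aHd\ \text{ if }d>0.\label{u0}
\end{gather}
Indeed, if $nKr\le1/3$, then $\oxi\ge x_1-\frac13|x_1|+K|x|^2\ge d-\frac13|d|+(K-\frac43K_0)|x|^2$. The bound for $\uxi$ is symmetric.

\subsection{Boundary layers}\label{sec:layers}

We use the parabolic distance $m(x,t)=(|x|^2+4nt)^{1/2}$. It satisfies $m_t=2n/m$ and $0\le\Delta m\le n/m$. A function is called \emph{self-similar} if it is homogeneous of degree one under $(x,t)\mapsto(\mu x,\mu^2t)$, $\mu>0$.

We say that a smooth function $w$ has a \emph{positive} or a \emph{negative margin} on a set if, for some $\gamma\in(0,1]$ and with the corresponding sign,
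\[
\pm\big(w_t-f_a(\Delta w)\big)\ge\gamma\,(|w_t|+1/m)\quad\text{on that set.}
\]
The next lemma reduces general $b$ and $f$ to the model case.

\begin{lemma}\label{le:transfer}
Suppose that $0\le w\le Cm$ on a set on which $w$ has a positive (negative) margin. Then $b'(w)w_t-f(\Delta w)$ is positive (negative) at all points of this set where $m$ is small enough.
\end{lemma}

\begin{proof}
The function $\psi=f\circ f_a^{-1}$ is increasing, and $|\psi(s)-s|\le\eta|s|+C_\eta$ for every $\eta>0$. Put $\Theta=|w_t|+1/m$. For a positive margin,
\[
f(\Delta w)\le\psi(w_t-\gamma\Theta)\le w_t-\gamma\Theta+2\eta\Theta+C_\eta.
\]
As $m\to0$, we have $\Theta\to\infty$ and $b'(w)\to1$ uniformly. The choice $\eta=\gamma/4$ proves the claim. The other case is symmetric.
\end{proof}

The barriers near the interface have the form $W=h\,g(s)$ with $s=\zeta/h$, where $h>0$ and $\zeta$ is harmonic in $x$. Direct differentiation gives, for any constant $\mu$,
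\begin{equation}\label{persp}
\begin{aligned}
W_t&=g'\zeta_t+(g-sg')h_t,\\
W_t-\mu\Delta W&=g'\zeta_t+(g-sg')(h_t-\mu\Delta h)-\mu\,\frac{g''}{h}\,|D\zeta-sDh|^2.
\end{aligned}
\end{equation}
Let $g_+(s)=s$ for $s\le0$, $g_+(s)=s-s^2/4$ for $0\le s\le2$, and $g_+(s)=1$ for $s\ge2$. Define
\[
W[\zeta,U]=aU\,g_+\Big(\frac{\zeta}{aU}\Big).
\]
Then $\min(\zeta,0)\le W[\zeta,U]\le\min(\zeta,aU)$.

\begin{lemma}\label{le:layer}
Let $\zeta$ and $U$ be smooth in an open subset of $\{t>0\}$, with $\Delta\zeta=0$ and
\begin{equation}\label{U}
0<U\le Cm,\qquad U_t\ge2\Delta U,\qquad U_t\ge c/m
\end{equation}
for some $c,C>0$. Suppose that on the layer $\{0\le\zeta\le2aU\}$
\begin{equation}\label{layer}
|D\zeta|\ge c,\qquad4a|DU|\le|D\zeta|,\qquad16\,U|\zeta_t|\le|D\zeta|^2.
\end{equation}
Then $W=W[\zeta,U]$ is a pointwise supersolution where $m$ is small.
\end{lemma}

\begin{proof}
At a point where $\zeta\le0$, the function $\zeta$ touches $W$ from above. A test function from below then has $\Delta\phi\le0$, and we can take $\beta=0$.

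By \eqref{U}, $U_t-\mu\Delta U\ge U_t/2$ for $\mu\in\{a,1\}$. So $aU$ has a positive margin. At a point where $\zeta\ge2aU$ it touches $W$ from above, and Lemma~\ref{le:transfer} applies.

Where $0<\zeta<2aU$ we use \eqref{persp} with $h=aU$. Here $0\le g_+'\le1$, $g_+-sg_+'=s^2/4$, $g_+''=-1/2$, and $|D\zeta-saDU|\ge|D\zeta|/2$. For $\mu\in\{a,1\}$ this gives
\[
W_t-\mu\Delta W\ge-|\zeta_t|+\frac{as^2}{8}U_t+\frac{|D\zeta|^2}{8U}\ge\frac{as^2}{8}U_t+\frac{|D\zeta|^2}{16U}.
\]
The right-hand side is at least $|W_t|/2$, and it is also at least $c^2/(16Cm)$. So $W$ has a positive margin, and Lemma~\ref{le:transfer} applies again.
\end{proof}

\subsection{The slow subsolution}

Put $\omega=x_1/m$. Note that $\omega(\sqrt t\,e_1,t)=\theta$.

\medskip\noindent\textbf{Step 1. Filling the cone.}
Let $\Phi$ be the solution of the heat equation in $\R^n$ with initial data $x_1\chi(|x_1|/|x|)$, given by convolution with the heat kernel. These data are Lipschitz, odd in $x_1$, homogeneous of degree one, and smooth away from $0$. Hence $\Phi$ is self-similar, odd in $x_1$, and $|\Phi_t|\le C/m$. The maximum principle in the half-space gives $0<\Phi\le x_1$ for $x_1>0$, $t>0$.

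Since $\chi(\theta)=1$, the function $\Phi$ is positive on the compact set $\{\omega=\theta,\ m=1,\ t\ge0\}$. Fix $\sigma\in(0,\theta)$ with $\Phi\ge4\sigma m$ on $\{\omega=\theta\}$, and put
\[
H=36/\sigma^3,\qquad G=aH(\Phi-\sigma m).
\]
Then
\begin{equation}\label{G}
G\le0\ \text{ on }\{\omega\le\sigma\},\qquad G\ge3aH\sigma m\ \text{ on }\{\omega=\theta\}.
\end{equation}
Moreover $G_t-\Delta G\le-aH\sigma n/m$ and $f_a(s)\ge s$, so $G$ has a negative margin. By Lemma~\ref{le:transfer}, it is a smooth strict subsolution where $G>0$ and $m$ is small.

\medskip\noindent\textbf{Step 2. The slow front.}
Let
\[
\zeta=3(\uxi-\sigma\sqrt t),\qquad h=aH\sigma\big(\uxi-\tfrac12\sigma\sqrt t\big),\qquad
W_0=\begin{cases}\zeta&\text{if }\zeta\le0,\\ h\,(1-e^{-\zeta/h})&\text{if }\zeta>0.\end{cases}
\]
This function is continuous up to $t=0$. On $\{\zeta\ge0,\ t>0\}$ we have $h\ge aH\sigma^2\sqrt t/2$ and, with $s=\zeta/h$,
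\[
D\zeta-sDh=3\Big(1-\frac{\uxi-\sigma\sqrt t}{\uxi-\sigma\sqrt t/2}\Big)D\uxi.
\]
By \eqref{xi} and the choice of $H$, it follows that
\[
\frac ah|D\zeta-sDh|^2\le\frac{36}{H\sigma^2\sqrt t}=\frac{\sigma}{\sqrt t}.
\]
Apply \eqref{persp} to $W=h\,g(s)$ with $g(s)=1-e^{-s}$ and $\mu=a$. Since $\Delta h=0$ and $\zeta_t=-3\sigma/(2\sqrt t)$, we get
\[
W_t-a\Delta W\le-\frac1{\sqrt t}\Big[\frac\sigma2e^{-s}+\frac{aH\sigma^2}{4}\big(1-e^{-s}-se^{-s}\big)\Big].
\]
The bracket is bounded below by a positive constant for $s\ge0$. Also $|W_t|+1/m\le C/\sqrt t$ and $f_a(\Delta W)\ge a\Delta W$. So $W$ has a negative margin on $\{\zeta\ge0\}$.

Since $1-e^{-s}\le s$, the smooth function $W$ touches $W_0$ from below at every point where $\zeta\ge0$. Where $\zeta<0$, the function $W_0$ is harmonic. By Lemma~\ref{le:transfer}, $W_0$ is a pointwise subsolution in $B_r\times(0,2\tau)$.

On $\{\omega\ge\sigma\}$ we have $\uxi\ge\sigma m-Krm\ge\sigma m/2>\sigma\sqrt t$ if $Kr\le\sigma/2$. Hence
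\begin{equation}\label{W0}
0<W_0\le h\le2aH\sigma m\quad\text{on }\{\omega\ge\sigma\}.
\end{equation}

\medskip\noindent\textbf{Step 3. Gluing.}
Define $\uw(0,0)=0$ and
\[
\uw=\begin{cases}W_0&\text{if }\omega\le\sigma,\\ \max(W_0,G)&\text{if }\sigma\le\omega\le\theta,\\ \max(0,G)&\text{if }\omega\ge\theta.\end{cases}
\]
By \eqref{G} and \eqref{W0}, $\uw=W_0$ near $\{\omega=\sigma\}$ and $\uw=G$ near $\{\omega=\theta\}$. Also $|\uw|\le Cm$. So $\uw$ is continuous. At each point with $t>0$ it is touched from below by $W_0$, by $0$, or by $G$ with $G>0$. Therefore it is a pointwise subsolution. By \eqref{G}, $\uw(\sqrt t\,e_1,t)\ge3aH\sigma\sqrt t$.

It remains to check the ordering at $t=0$ for $x\ne0$. We use \eqref{data}--\eqref{u0}.
\begin{itemize}
\item If $d\le0$, then $\uxi<\frac23d$, so $W_0=3\uxi<2d\le u_0$.
\item If $d>0$ and $\omega\le\theta$, then $W_0\le aH\sigma\,\uxi_+\le\frac43aH\sigma d<aHd=u_0$.
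\item If $\omega\ge\sigma$ and $K_0r<\sigma$, then $d>0$. Thus $0<u_0$, and
\[
G\le aH\big(d\chi+K_0|x|^2-\sigma|x|\big)<aHd\chi\le u_0.
\]
\end{itemize}
This proves the assertions about $\uw$ in Proposition~\ref{pr:main}, for every $a\in(0,1)$ and every $\e_1\in(0,1]$.

\subsection{The fast supersolution}\label{sec:fast}

\noindent\textbf{Step 1. Opening a gap at the vertex.}
Let $\rho=1/(600H)$, assume $a\le1/(24H)$, and put
\[
L=(\oxi^{\,2}+8t)^{1/2},\qquad\zeta_1=\tfrac13(\oxi-\rho\sqrt t),\qquad U_1=2HL,\qquad W_1=W[\zeta_1,U_1].
\]
By \eqref{xi}, we have $L\le2m$, $L_t=4/L$ and $\Delta L=8t|D\oxi|^2/L^3\le2/L$. So \eqref{U} holds. Next,
\[
|D\zeta_1|^2\ge\tfrac1{18},\qquad4a|DU_1|\le8aH|D\oxi|\le|D\zeta_1|.
\]
On the layer we have $0\le\oxi-\rho\sqrt t\le12aHL\le L/2$. Hence $L\le\oxi+\sqrt{8t}\le L/2+3\sqrt t$, that is, $L\le6\sqrt t$. Therefore
\[
16\,U_1|\partial_t\zeta_1|\le16\cdot12H\sqrt t\cdot\frac{\rho}{6\sqrt t}=32H\rho<\frac1{18}.
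\]
By Lemma~\ref{le:layer}, $W_1$ is a pointwise supersolution in $B_r\times(0,2\tau)$.

The function $W_1$ is continuous up to $t=0$. There it equals $\oxi/3$ if $\oxi\le0$ and $2aH\oxi$ if $\oxi\ge0$, which is a strictly increasing function of $\oxi$. Let $x\neq0$. By \eqref{xi} and \eqref{u0}, we get $W_1(x,0)>\frac49d\ge u_0$ if $d\le0$, and $W_1(x,0)>\frac43aHd\ge u_0$ if $d>0$.

Finally, put $\rho_1=\rho/4$. Then \eqref{xi} gives
\begin{equation}\label{gap}
W_1\le\zeta_1\le-\tfrac23\rho_1\sqrt t\qquad\text{on }\{|x|=\rho_1\sqrt t\}.
\end{equation}

\medskip\noindent\textbf{Step 2. The finger.}
Let $\cC=\{x:x_1\ge|x|/\sqrt n\}$. Let $\Psi$ solve $\Psi_t=2\Delta\Psi$ in $\R^n$ with the convex Lipschitz initial data $(2\theta|x|-x_1)_+$, again by convolution. Then $\Psi$ is self-similar, $\Psi_t\ge0$, and $D\Psi$ is bounded. Since $2\theta<n^{-1/2}$, a point $x\in\cC$ is at distance at least $c|x|$ from the support of the data. Consequently
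\begin{equation}\label{decay}
\Psi(x,1)\le Ce^{-c|x|^2}\qquad\text{for }x\in\cC.
\end{equation}
Define
\[
U_2=\frac{2H}{\theta}\Psi+2\e_1m.
\]
This function is self-similar, satisfies \eqref{U}, and has a bounded gradient. Where $\chi(x_1/|x|)\ne0$ we have $\Psi(x,0)\ge\theta|x|/2$. Together with \eqref{data} and $d\le|x|$, this gives
\begin{equation}\label{U2}
aU_2(\cdot,0)>u_0\qquad\text{on }\cl{B_r}\setminus\{0\}.
\end{equation}

The function
\[
\Pi(x)=\frac{nx_1^2-|x|^2}{|x|^{n+2}}
\]
is the Kelvin transform of a harmonic quadratic polynomial. It is harmonic and homogeneous of degree $-n$, it vanishes on $\partial\cC\setminus\{0\}$, and $0\le\Pi\le(n-1)|x|^{-n}$ in $\cC$. Its gradient never vanishes. This follows from Euler's identity where $\Pi\ne0$, and from the nondegeneracy of the quadratic form where $\Pi=0$. Hence $|D\Pi|\ge c|x|^{-n-1}$.

Put $k=\rho_1^{n+1}/(2n)$. For $\e_0\in(0,k)$ define the self-similar function
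\[
\zeta_2=\e_0x_1-k\,t^{(n+1)/2}\,\Pi(x).
\]
We claim that $\e_0$, $\e_1$ and $a_0$ can be chosen so that, for $a\le a_0$, the pair $(\zeta_2,U_2)$ satisfies \eqref{layer} in the region $\{x\in\cC,\ |x|\ge\rho_1\sqrt t\}$. By self-similarity it suffices to consider $t=1$.

The set $N=\{x\in\cC:|x|\ge\rho_1,\ \zeta_2(x,1)=0\}$ is compact and does not meet $\partial\cC$. On $N$ we have $k\Pi=\e_0x_1$, and therefore
\[
|\partial_t\zeta_2|=\tfrac{n+1}2\,\e_0x_1,\qquad x\cdot D\zeta_2=(n+1)\e_0x_1.
\]
The second identity and $x_1\ge|x|/\sqrt n$ give $|D\zeta_2|\ge\e_0$. Hence $k|D\Pi|\le|D\zeta_2|+\e_0\le2|D\zeta_2|$. It follows that
\[
|D\zeta_2|^2\ge c_1|x|^{-2n-2}\quad\text{on }N,
\]
where $c_1>0$ depends only on $n$ and \emph{not on $\e_0$}. So the strict inequality $16\,U_2|\partial_t\zeta_2|<|D\zeta_2|^2$ holds on $N$ provided that
\begin{equation}\label{choice}
8(n+1)\,\e_0\,|x|^{2n+3}\Big(\frac{2H}\theta\Psi(x,1)+2\e_1m(x,1)\Big)<c_1\quad\text{on }N.
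\end{equation}
By \eqref{decay}, we can fix $\e_0\in(0,k)$ so that the term containing $\Psi$ is less than $c_1/2$ in all of $\cC$. This determines the compact set $N$. We then fix $\e_1\in(0,1]$ so that \eqref{choice} holds.

Neither $\zeta_2$ nor $U_2$ depends on $a$, and $\zeta_2/U_2$ is bounded below by a positive constant for large $x\in\cC$. Hence the layers
\[
\{x\in\cC:\ |x|\ge\rho_1,\ 0\le\zeta_2(x,1)\le2aU_2(x,1)\}
\]
are compact for small $a$, and they decrease to $N$ as $a\downarrow0$. Since $DU_2$ is bounded, \eqref{layer} holds on these layers for all $a\le a_0$, for some $a_0\le1/(24H)$. This proves the claim. After decreasing $a_0$, we also have $\e_0x_1>2aU_2$ on $\cC\cap\{|x|\ge\rho_1\sqrt t\}$ for all $t\ge0$, away from $(0,0)$, because $U_2\le Cx_1$ there.

On $\{|x|\ge\rho_1\sqrt t\}\setminus\{(0,0)\}$ we now define
\[
W_2=\begin{cases}W[\zeta_2,U_2]&\text{if }x\in\cC,\\ aU_2&\text{if }x\notin\cC.\end{cases}
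\]
Since $\zeta_2=\e_0x_1>2aU_2$ on $\partial\cC$ and at $t=0$, we have $W_2=aU_2$ near $\partial\cC$ and at $t=0$. Thus $W_2$ is continuous. By Lemmas~\ref{le:layer} and~\ref{le:transfer}, it is a pointwise supersolution in $\{|x|>\rho_1\sqrt t\}$ where $m$ is small. By the choice of $k$,
\begin{equation}\label{W2}
W_2\ge-k(n-1)\rho_1^{-n}\sqrt t\ge-\tfrac12\rho_1\sqrt t.
\end{equation}

\medskip\noindent\textbf{Step 3. Gluing.}
Define $\ow(0,0)=0$ and
\[
\ow=\begin{cases}W_1&\text{if }|x|\le\rho_1\sqrt t,\\ \min(W_1,W_2)&\text{if }|x|\ge\rho_1\sqrt t.\end{cases}
\]
By \eqref{gap} and \eqref{W2}, $\ow=W_1$ near $\{|x|=\rho_1\sqrt t,\ t>0\}$. Also $|\ow|\le Cm$. So $\ow$ is a continuous pointwise supersolution. Step 1 and \eqref{U2} give $\ow(\cdot,0)>u_0$ away from the origin. Finally,
\[
\ow(\sqrt t\,e_1,t)\le\zeta_2(\sqrt t\,e_1,t)=-\big(k(n-1)-\e_0\big)\sqrt t,
\]
and $\e_0<k$. This completes the proof of Proposition~\ref{pr:main}.\qed

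\subsection{Proof of Theorem~\ref{main1}}

Let $u_0$ be given by \eqref{data}, and let $\uw,\ow$ be as in Proposition~\ref{pr:main}. On $\partial B_r$ we have $\uw(\cdot,0)<u_0<\ow(\cdot,0)$. So we can choose the barriers $z^\pm$ of Lemma~\ref{le:initial} so close to $u_0$, and $\tau$ so small, that $\uw<z^-$ and $z^+<\ow$ on $\partial B_r\times[0,\tau]$. For $t\le\tau$ define
\[
u=\begin{cases}\max(\uw,z^-)&\text{in }B_r,\\ z^-&\text{in }\cl\Omega\setminus B_r,\end{cases}
\qquad
v=\begin{cases}\min(\ow,z^+)&\text{in }B_r,\\ z^+&\text{in }\cl\Omega\setminus B_r.\end{cases}
\]
For $t>\tau$ let $u$ be the constant $\min z^-$ and let $v$ be the constant $\max z^+$. By (F1) and (F2), $u\in\cS^-$ and $v\in\cS^+$. Condition \eqref{J} holds because $v$ is continuous from the past. By Lemma~\ref{le:barrier}, $u$ is a viscosity subsolution and $v$ is a viscosity supersolution.

We have $u<u_0<v$ on $\partial_PQ\setminus\{(0,0)\}$, and both functions vanish at $(0,0)$. They are continuous for $t<\tau$, and
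\[
u(\sqrt t\,e_1,t)\ge c\sqrt t,\qquad v(\sqrt t\,e_1,t)\le-c\sqrt t.
\]
This proves (b). The solutions of Proposition~\ref{pr:perron} satisfy $\ou\ge u$ and $\uu\le v$. Hence $\ou_*\ge u$ and $\uu^*\le v$ for $t<\tau$. Undoing the dilations gives (a).\qed

\section{Uniqueness properties}\label{sec:gen}

The proof of Theorem~\ref{main3} is the counting argument familiar from the generic absence of fattening in level set flows (see \cite{Il}). Theorem~\ref{main2}(b) makes it available with a fixed boundary value.

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $s<s'$, and let $u$ and $v$ be solutions with data $u_0^s$ and $u_0^{s'}$. Then $u^*\le v_*$ on $\partial_PQ$. A common zero of $u^*$ and $v_*$ on $\partial_PQ$ would lie on both interfaces, so there is none. Theorem~\ref{main2}(b) gives $u^*\le v_*$ in $Q$.

Put $J(w)=\int_Qe^{-t}\arctan w\,dx\,dt$. If uniqueness fails for $u_0^s$, choose solutions $u,v$ with these data such that $u^*\neq v_*$ on a set of positive measure. Then the open interval
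\[
\big(J(\min(u_*,v_*)),\ J(\max(u^*,v^*))\big)
\]
is nonempty. By the first paragraph, the intervals obtained for different $s$ are disjoint. So there are at most countably many of them.
\end{proof}

\begin{corollary}\label{co:dense}
Let $b(s)=s_+$, $T=\infty$ and $F=\max(\Delta u,a\Delta u)$ with $0<a\le a_0$. Every $u_0\in\cP$ with a nonempty interface is a uniform limit of data in $\cP$ for which uniqueness holds. It is also a uniform limit of data in $\cP$ for which uniqueness fails.
\end{corollary}

\begin{proof}
The second statement follows from Theorem~\ref{main1}. For the first, let $d$ be the signed distance to $\Gamma(u_0)$. For small $s>0$, put $u_0^s=(u_0)_++\min(s,d+s)$ in $\{d\ge-s\}$. Extend this function harmonically to $\{d<-s\}$, with the value $-1$ on $\partial\Omega$. Then $u_0^s\in\cP$, and its interface is $\{d=-s\}$. By the maximum principle, $u_0^s$ is nondecreasing in $s$ and tends uniformly to $u_0$ as $s\to0$. Now apply Theorem~\ref{main3}.
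\end{proof}

\section*{Appendix}
\appendix

\section{The strong maximum principle}

The following is the classical argument of Hopf and Nirenberg. We include it because we need it for $\beta=0$ as well as for $\beta>0$.

\begin{proposition}\label{pr:smp}
Let $\beta\ge0$, and let $w\le0$ be an upper semicontinuous viscosity subsolution of
\[
\beta w_t\le\cM^+(D^2w)+\delta_1|Dw|+\delta_0|w|
\]
near $(x_0,t_0)$. If $w(x_0,t_0)=0$, then $w(\cdot,t_0)=0$ near $x_0$.
\end{proposition}

\begin{proof}
Let the inequality hold near $\cl{B_{2r}(x_0)}\times[t_0-r,t_0+r]$, and suppose that $w(y,t_0)<0$ for some $y\in B_r(x_0)$. Choose $\varrho<|y-x_0|$ and $\eta>0$ so that $w\le-\eta$ for $|x-y|\le\varrho$, $|t-t_0|\le\varrho$. Put
\[
\Theta=|x-y|^2+\frac{r^2}{\varrho^2}(t-t_0)^2,\qquad A=\{\Theta<r^2,\ |x-y|>\varrho\},\qquad\psi=e^{-K\Theta}-e^{-Kr^2}.
\]
For large $K$ we have $\cM^-(D^2\psi)>\beta|\psi_t|+\delta_1|D\psi|+\delta_0\psi$ in $A$. At a positive maximum of $w+\eta\psi$ in $A$ we would have $|w|<\eta\psi$, and the test function $-\eta\psi$ would contradict this inequality. Since $w+\eta\psi\le0$ on $\partial A$, the same holds in $A$. Thus $w(x_0,t_0)<0$, a contradiction.
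\end{proof}

\section{Construction of smooth barriers}

Here $F$ is given by \eqref{trace}.

\begin{lemma}\label{le:smooth}
Let $O\subset\Omega$ be open and let $\eta>0$. Suppose that $z\in C(\cl O)$ is harmonic in $O\cap\{z<\eta\}$ and that $z<\eta$ on $\partial O$. For every $\e>0$ there are $\tau>0$ and $z^\pm\in C(\cl O\times[0,2\tau])$ with
\[
z-\e<z^-<z<z^+<z+\e,
\]
such that $z^-$ is a smooth strict subsolution and $z^+$ is a smooth strict supersolution in $O\times(0,2\tau)$.
\end{lemma}

\begin{proof}
We may assume $\e<\eta/4$. Mollify $z$ near the compact set $\{z\ge\eta\}$ with a radial kernel of small support. By the mean value property, this does not change $z$ outside a small neighborhood of that set. We obtain $\tilde z\in C(\cl O)\cap C^\infty(O)$ such that $|\tilde z-z|<\e/4$ and $\Delta\tilde z$ is bounded and supported in $\{z>\eta/2\}$. Put
\[
z^\pm=\tilde z\pm(\e q/4+Ct),\qquad\tau=\e/(8C).
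\]
Where $\Delta\tilde z=0$, we have $\pm\Delta z^\pm<0$ and $\pm z^\pm_t>0$, which gives the strict inequalities for every $\beta\ge0$. Elsewhere $z^\pm>0$, so $\beta\ge c_0$, and it suffices to take $C$ large.
\end{proof}

\begin{lemma}\label{le:initial}
Let $u_0\in\cP$ and $\e>0$. There are $\tau>0$, a smooth strict subsolution $z^-$ and a smooth strict supersolution $z^+$ in $\Omega\times(0,2\tau)$, both continuous on the closure, such that
\[
u_0-\e<z^-<u_0<z^+<u_0+\e.
\]
\end{lemma}

\begin{proof}
It suffices to approximate $u_0$ uniformly, from above and from below, by functions $z$ as in Lemma~\ref{le:smooth} with $O=\Omega$. From above we take $z=u_0+\eta$.

For the approximation from below, let $d$ be the signed distance to $\Gamma(u_0)$ and fix $\e'>0$. Let $z_\varrho$ be harmonic in $\{d<\varrho\}$, equal to $-1$ on $\partial\Omega$ and equal to $0$ on $\{d=\varrho\}$. For small $\varrho>0$ the sets $\{d>\varrho\}$ have a uniform interior ball property. A radial barrier then shows that $z_\varrho\ge-\e'$ on the strip $\{0\le d\le\varrho\}$ when $\varrho$ is small. We may also assume that $u_0<\e'$ on this strip.

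By the maximum principle, every component of $\{u_0<0\}$ reaches $\partial\Omega$. Hence $z_\varrho<0$ in $\{d<\varrho\}$, and so $z_\varrho<u_0$ on the closed strip. Choose $\eta>0$ so small that $z_\varrho+\eta<u_0$ on the strip and $\eta<u_0$ on $\{d\ge\varrho\}$.

Now let $z=\max(\eta,u_0-\e')$ in $\{d\ge\varrho\}$, and let $z$ be harmonic in $\{d<\varrho\}$ with $z=-1$ on $\partial\Omega$. Then $z$ is continuous, it is harmonic in $\{z<\eta\}$, and $z_\varrho\le z\le z_\varrho+\eta$ in $\{d<\varrho\}$. It follows that $u_0-2\e'\le z\le u_0$ in $\{d\ge0\}$. By the maximum principle, the same holds in $\{d<0\}$.
\end{proof}

\end{document}
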